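\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}

\title{A Fourth-Root Law for Tensor Norms\\with One Finite-Dimensional Factor}
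\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}
\begin{abstract}
We ask how close the projective and injective norms can be on $X\otimes Y$ when $X$ has dimension $n$ and $Y$ is infinite-dimensional. We construct spaces for which their ratio is $O(n^{1/4})$, so the square-root lower bound valid for $X=\ell_1^n,\ell_2^n,\ell_\infty^n$ fails in general. The exponent $1/4$ is optimal when $X$ or $X^*$ has bounded cotype $2$ constant. In that class we identify the least ratio, up to logarithms, with a Grothendieck constant. For arbitrary $X$ we obtain the lower exponent $1/6$, in place of the exponent $1/8$ of Aubrun, Lami, Palazuelos, Szarek and Winter. We also show that the least possible product of the Grothendieck constants of an $n$-dimensional space and its dual is $n^{1/4}$, up to logarithms.
\end{abstract}

\section{The tensor-norm estimate}

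All spaces are real. Let $X$ be an $n$-dimensional normed space and $Y$ a Banach space. Write $\norm{\cdot}_\wedge$ and $\norm{\cdot}_\vee$ for the projective and injective norms on $X\otimes Y$, and put
\[
 \rho(X,Y)=\sup_{z\ne0}\frac{\norm{z}_\wedge}{\norm{z}_\vee},
 \qquad
 \rho_\infty(X)=\inf_{\dim Y=\infty}\rho(X,Y).
\]
The \emph{Grothendieck constant} $G(X)\ge1$ is the least number such that
\begin{equation}
 \sum_j\abs{Ax_j}\le G(X)\,\norm{A}\,\max_{\pm}\Norm{\sum_j\pm x_j}
 \label{eq:G}
\end{equation}
for all $A:X\to\ell_2$ and all finite sequences $(x_j)$ in $X$. Here $\abs{\cdot}$ is the Euclidean norm. In terms of summing norms, \eqref{eq:G} reads $\pi_1(A)\le G(X)\norm{A}$. We write $C_2(X)$ for the Rademacher cotype $2$ constant and $d_X$ for the Banach--Mazur distance to Euclidean space, so that $d_X\le\sqrt n$. The $\eps_j$ are independent signs, and $g$ is a standard Gaussian vector. Throughout, $L=\log(2n)$, and $\lesssim$ hides a universal constant.

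\begin{theorem}\label{thm:main}
There are a separable infinite-dimensional Banach space $P$ and $n$-dimensional spaces $X_n$, $n\ge1$, such that $C_2(X_n^*)\lesssim1$ and
\begin{equation}
 \boxed{\quad \rho(X_n,P)\lesssim n^{1/4}.\quad}
 \label{eq:example}
\end{equation}
Conversely, every $n$-dimensional space $X$ satisfies
\begin{equation}
 \rho_\infty(X)\gtrsim\frac{n^{1/4}}{L^5\min\{C_2(X),C_2(X^*)\}}.
 \label{eq:converse}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:formula}
For every $n$-dimensional space $X$,
\begin{equation}
 \max\{G(X),G(X^*)\}\le\rho_\infty(X)\lesssim L^6\,C_2(X^*)\,G(X).
 \label{eq:formula}
\end{equation}
\end{theorem}

Grothendieck conjectured that the two tensor norms are never equivalent when both factors are infinite-dimensional. Pisier \cite{P83} disproved this, after proving positive results in \cite{P80}. Aubrun, Lami, Palazuelos, Szarek and Winter \cite{ALPSW} showed that $\rho(X,Y)\gtrsim n^{1/8}/L$ whenever $\dim Y\ge n$, with no dependence on the larger dimension. For finite-dimensional pairs they conjectured the exponent $1/2$.

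Theorem~\ref{thm:main} shows that the exponent $1/2$ is false for an infinite-dimensional second factor, and it gives the correct exponent under a cotype $2$ assumption. Theorem~\ref{thm:general} removes that assumption at the cost of lowering $1/4$ to $1/6$. It also determines the least order of $G(X)G(X^*)$ over all spaces. We do not determine the unrestricted exponent of $\rho_\infty$ within $[1/6,1/4]$, and our example does not decide the conjecture for two finite-dimensional factors.

Standard facts of local theory are taken from \cite{P86,P89,TJ}. A tensor $z\in X\otimes Y$ defines $u_z:X^*\to Y$ with $\norm{u_z}=\norm{z}_\vee$. Trace duality and the inequality $\abs{\tr(vu)}\le\pi_2(v)\pi_2(u)$ give
\begin{align}
 \norm{z}_\wedge&\le\pi_2(u_z)\,\sup\{\pi_2(v):\norm{v:Y\to X^*}\le1\},
 \label{eq:trace}\\
 \pi_2(u_z)&=\sup\{\norm{(A\otimes I)z}_{\ell_2^m(Y)}:
 m\ge1,\ \norm{A:X\to\ell_2^m}\le1\}.
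 \label{eq:pi2}
\end{align}
The second line restates the definition of $\pi_2$. Since $X$ is finite-dimensional, duality interchanges the two tensor norms, and therefore
\begin{equation}
 \rho(X,Y)=\rho(X^*,Y^*).
 \label{eq:dual}
\end{equation}

\section{A lifting form of the K-convexity estimate}

Let $\Omega$ be a finite probability space. For a vector-valued function $h$ on $\Omega^k$, set
\[
 Rh=\sum_{j=1}^k\bigl(\E[h\mid\omega_j]-\E h\bigr).
\]
When $\Omega=\{-1,1\}$, this is the Rademacher projection. The next lemma is a variant of Pisier's K-convexity and lifting estimates \cite{P86,P89}, and the proof follows his method. Put $K_d=C\log^2(2d)\ge1$, with $C$ a sufficiently large universal constant.

\begin{lemma}\label{lem:lift}
Let $S$ be a finite-dimensional subspace of a Banach space $B$, with $d_S\le d$.
\begin{itemize}
\item[(a)] If $h:\Omega^k\to B$ and $h-Rh$ takes values in $S$, then
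$\norm{Rh}_{L_2(B)}\le K_d\norm{h}_{L_2(B)}$.
\item[(b)] For $\xi_1,\dots,\xi_k\in B$ there are $s_1,\dots,s_k\in S$ such that
\[
 \E\Norm{\sum_i\eps_i(\xi_i-s_i)}
 \le K_d\,\E\dist\Bigl(\sum_i\eps_i\xi_i,S\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le t\le1$, let $T_t$ be the Markov operator that keeps each coordinate with probability $t$ and resamples it otherwise. It is a contraction on $L_2(B)$. It multiplies the $j$th level of the Hoeffding decomposition by $t^j$, and $R$ is the projection onto level one.

Choose a Hilbert space $H=(S,\abs{\cdot})$ with $\abs{s}\le\norm{s}\le d\abs{s}$, and put $h_0=h-Rh$. We have $(T_{1/2}-\frac12)h=(T_{1/2}-\frac12)h_0$, and $\abs{2^{-j}-\frac12}\ge\frac14$ for $j\ne1$. Orthogonality of the levels gives
\[
 \norm{h_0}_{L_2(H)}\le6\norm{h}_{L_2(B)}.
\]
By Markov's inequality, a polynomial $p$ of degree at most $q$ satisfies $\abs{p'(0)}\le4q^2\max_{[0,1/2]}\abs{p}$. Hahn--Banach yields a signed measure $\nu$ on $[0,1/2]$ with $\norm{\nu}\le4q^2$ and $\int t^j\,d\nu=\delta_{j1}$ for $0\le j\le q$. Let $T=\int T_t\,d\nu$. Then $Rh=Th-Th_0$, so
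\[
 \norm{Rh}_{L_2(B)}
 \le4q^2\norm{h}_{L_2(B)}+4q^22^{-q}d\,\norm{h_0}_{L_2(H)}.
\]
The choice $q=\lceil\log_2(2d)\rceil$ proves (a).

For (b), let $s(\eps)$ be a point of $S$ nearest to $\sum_i\eps_i\xi_i$, and put $s_i=\E\eps_is(\eps)$. Apply (a) to $h=\sum_i\eps_i\xi_i-s(\eps)$, for which $Rh=\sum_i\eps_i(\xi_i-s_i)$. Kahane's inequality in $B/S$ replaces the second moment of the distance by its mean.
\end{proof}

\section{The infinite-dimensional factor}

We use the iterated amalgamation of \cite{P83}, whose basic step goes back to Kislyakov \cite{Kis}. Pisier's iteration preserves cotype $2$, which is an inequality for the span of the Rademacher functions. The additional point here is that the corresponding inequality can be preserved for \emph{every} nearly Euclidean subspace of $\ell_1^N$ at once.

\begin{proposition}\label{prop:P}
Let $d\ge1$ and $K=K_d$. There is a separable infinite-dimensional Banach space $P_d$ with the following properties.
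\begin{itemize}
\item[(i)] For every $w:\ell_2^k\to P_d$ there is $\Phi:\{-1,1\}^k\to P_d$ with
\[
 \E\eps_j\Phi(\eps)=we_j\quad(j\le k),
 \qquad \max_\eps\norm{\Phi(\eps)}\le6K\norm{w}.
\]
\item[(ii)] For every subspace $S\subset\ell_1^N$ with $d_S\le d$, every $A:S\to\ell_2^m$ and every $F\in S\otimes P_d$,
\begin{equation}
 \boxed{\quad
 \norm{(A\otimes I)F}_{\ell_2^m(P_d)}\le4K\norm{A}\,\norm{F}_{\ell_1^N(P_d)}.
 \quad}
 \label{eq:invariant}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Call a Banach space \emph{admissible} if it satisfies (ii). By Minkowski's inequality, every $L_1$-space satisfies (ii) with $1$ in place of $4K$.

Let $B$ be admissible, and let $w:\ell_2^k\to B$ have norm at most $\eta=1/(3K)$. Put $Z=L_1(\{-1,1\}^k)$ and $J\xi=\sum_i\xi_i\eps_i\in Z$. Khintchine's inequality gives $\abs{\xi}\le\sqrt2\norm{J\xi}_Z$. Form
\[
 B'=(B\oplus_1Z)\big/\{(w\xi,-J\xi):\xi\in\ell_2^k\}.
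\]
Since $\norm{w\xi}\le\norm{J\xi}$, the space $B$ embeds isometrically in $B'$. Let $\Phi(\eps)\in B'$ be the class of $(0,2^k\mathbf1_{\{\eps\}})$. Then
\begin{equation}
 \norm{\Phi(\eps)}\le1,\qquad \E\eps_j\Phi(\eps)=we_j.
 \label{eq:one-step}
\end{equation}

We claim that $B'$ is admissible. Take $S$ and $A$ as in (ii), with $\norm{A}\le1$. Represent $F\in S\otimes B'$ by a pair $F_1\in S\otimes B$, $F_2\in S\otimes Z$. Computing the quotient norm at each of the $N$ coordinates produces $\xi\in\ell_1^N(\ell_2^k)$ such that
\[
 \norm{F}_{\ell_1^N(B')}=p+q,\qquad
 p=\norm{F_1+w\xi}_{\ell_1^N(B)},\qquad
 q=\norm{F_2-J\xi}_{\ell_1^N(Z)}.
\]
Now interchange the two variables. Write $\xi=(\xi_1,\dots,\xi_k)$ with $\xi_i\in\ell_1^N$, and regard $F_2$ as an $S$-valued function of $\eps$. Then
\[
 \E\dist\Bigl(\sum_i\eps_i\xi_i,S\Bigr)\le q.
\]
Lemma~\ref{lem:lift}(b), applied in $\ell_1^N$, gives $s\in S\otimes\ell_2^k$ with $\norm{J(\xi-s)}_{\ell_1^N(Z)}\le Kq$. In particular, $\norm{\xi-s}_{\ell_1^N(\ell_2^k)}\le\sqrt2Kq$. The pair
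\[
 F_1'=F_1+ws\in S\otimes B,\qquad F_2'=F_2-Js\in S\otimes Z
\]
also represents $F$, and it satisfies
\[
 \norm{F_1'}_{\ell_1^N(B)}\le p+\sqrt2\eta Kq\le p+q/2,
 \qquad
 \norm{F_2'}_{\ell_1^N(Z)}\le(1+K)q\le2Kq.
\]
Using (ii) in $B$ and in $Z$, we obtain
\[
 \norm{(A\otimes I)F}_{\ell_2^m(B')}\le4K(p+q/2)+2Kq=4K(p+q).
\]
This proves the claim.

Start with $B_0=\ell_1$ and repeat this step to get separable admissible spaces $B_0\subset B_1\subset\cdots$. When $B_j$ has been built, choose for each $k$ a countable dense set in the $\eta$-ball of the operators $\ell_2^k\to B_j$. A diagonal enumeration ensures that each chosen operator is treated at some later step. Let $P_d$ be the completion of the union. It is admissible by density.

To check (i), assume $\norm{w}=\eta$. Take a treated operator $w_0$ with $\norm{w-w_0}\le k^{-1/2}$, and let $\Phi_0$ be its function from \eqref{eq:one-step}. Then $\Phi(\eps)=\Phi_0(\eps)+(w-w_0)\eps$ has the required coefficients, and its norm is at most $2=6K\norm{w}$.
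\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:formula}]
Take $d=\sqrt n$ and $K=K_d$. Let $v:P_d\to X^*$ and $w:\ell_2^k\to P_d$ be contractions, and let $\Phi$ be given by (i). Lemma~\ref{lem:lift}(a), with $S=B=X^*$, gives
\[
 \Bigl(\sum_j\norm{vwe_j}^2\Bigr)^{1/2}
 \le C_2(X^*)\norm{R(v\Phi)}_{L_2(X^*)}\le6K^2C_2(X^*).
\]
Thus $\pi_2(v)\le6K^2C_2(X^*)$.

Next let $z\in X\otimes P_d$ with $\norm{z}_\vee\le1$, and let $A:X\to\ell_2^m$ be a contraction. There are $f_1,\dots,f_N\in X^*$ with
\[
 \sum_i\norm{f_i}\le2,\qquad \abs{Ax}\le G(X)\sum_i\abs{f_i(x)}\quad(x\in X).
\]
Indeed, move a Pietsch measure for $A$ onto a finite $1/n$-net of the dual ball. The error is at most $\norm{x}/n$, and it is covered by adjoining the functionals of an Auerbach basis, divided by $n$.

Put $Ux=(f_i(x))_i$ and $S=UX\subset\ell_1^N$. Then $d_S\le\sqrt n$, and $A=A'U$ with $\norm{A':S\to\ell_2^m}\le G(X)$. The tensor $F=(U\otimes I)z=(u_zf_i)_i$ has norm at most $2$ in $\ell_1^N(P_d)$. By \eqref{eq:invariant} and \eqref{eq:pi2}, we have $\pi_2(u_z)\le8KG(X)$. Now \eqref{eq:trace} gives $\rho(X,P_d)\le48K^3C_2(X^*)G(X)$.
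\end{proof}

For \eqref{eq:example} we need a single space $P$ and no logarithms. By Kashin's theorem \cite{Kashin}, there are a universal $\kappa$ and $n$-dimensional subspaces $S_n\subset\R^{2n}$ such that
\begin{equation}
 \abs{x}\le\kappa n^{-1/2}\norm{x}_1
 \qquad\text{for all }x\in S_n\cup S_n^\perp.
 \label{eq:kashin}
\end{equation}
As subspaces of $\ell_1^{2n}$, both $S_n$ and $S_n^\perp$ are within distance $\sqrt2\kappa$ of Euclidean space. Define
\[
 P=P_{\sqrt2\kappa},\qquad X_n=(S_n,\norm{\cdot}_\infty),
 \qquad\text{so that}\qquad X_n^*=\ell_1^{2n}/S_n^\perp.
\]
Such subspaces of $\ell_\infty^{2n}$ were studied by Figiel and Johnson \cite{FJ}. The following lemma is a case of the Kislyakov--Pisier theorem on quotients of $L_1$; see \cite{Kis} and \cite[Chapter 6]{P86}. Appendix~\ref{app} checks that the constants do not depend on $n$.

\begin{lemma}\label{lem:kashin}
We have $C_2(X_n^*)\lesssim1$ and $G(X_n^*)\lesssim1$. Every $A:X_n\to\ell_2$ satisfies $\pi_2(A)\lesssim\norm{A}$.
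\end{lemma}

\begin{proof}[Proof of \eqref{eq:example}]
First we show that $C_2(P^*)\lesssim1$. If $y_j\in P$ and $\sum_j\norm{y_j}^2\le1$, then $e_j\mapsto y_j$ is a contraction on $\ell_2^k$. For $h_j\in P^*$, property (i) gives
\[
 \sum_jh_j(y_j)=\E\Bigl\langle\sum_j\eps_jh_j,\Phi(\eps)\Bigr\rangle
 \lesssim\E\Norm{\sum_j\eps_jh_j}.
\]
Taking the supremum over $(y_j)$ proves the assertion.

Pisier's factorization theorem (\cite{P80}, \cite[Theorem 4.1]{P86}) states that a finite-rank operator $v:Y\to E$ factors through a Hilbert space with constant at most $c\norm{v}$, where $c$ depends only on upper bounds for $C_2(Y^*)$ and $C_2(E)$. Moreover, (i) and Bessel's inequality show that $\pi_2(\alpha)\lesssim\norm{\alpha}$ for every $\alpha:P\to\ell_2$. Hence every $v:P\to X_n^*$ can be written as
\begin{equation}
 v=\beta\alpha,\qquad \norm{\beta:\ell_2\to X_n^*}\le1,
 \qquad \pi_2(\alpha)\lesssim\norm{v}.
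 \label{eq:v}
\end{equation}
In particular, $\pi_2(v)\lesssim\norm{v}$.

Let $z\in X_n\otimes P$ have injective norm at most one. Its $2n$ coordinates lie in the unit ball of $P$, so $\norm{z}_{\ell_1^{2n}(P)}\le2n$. Let $A:X_n\to\ell_2^m$ be a contraction, and put $H=(S_n,\abs{\cdot})$. The identity $H\to X_n$ is a contraction. Lemma~\ref{lem:kashin} therefore gives
\begin{equation}
 \norm{A:H\to\ell_2^m}_{\HS}\lesssim1.
 \label{eq:HS}
\end{equation}
For $k=\lceil\sqrt n\rceil$, there is thus an orthogonal projection $\Pi$ on $\ell_2^m$, of rank at most $k$, such that
\[
 \abs{(I-\Pi)Ax}\lesssim k^{-1/2}\abs{x}\lesssim(kn)^{-1/2}\norm{x}_1
 \qquad(x\in S_n).
\]
Apply \eqref{eq:invariant} to this part of $A$:
\[
 \norm{((I-\Pi)A\otimes I)z}_{\ell_2^m(P)}\lesssim\sqrt{n/k}.
\]
For the other part,
\[
 \norm{(\Pi A\otimes I)z}_{\ell_2^m(P)}^2
 =\sum_j\norm{u_zA^*\Pi e_j}^2\le\sum_j\abs{\Pi e_j}^2\le k.
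\]
By \eqref{eq:pi2}, we get $\pi_2(u_z)\lesssim n^{1/4}$. Inequality \eqref{eq:trace} completes the proof.
\end{proof}

\begin{remark}[Factorization of the identity]
By the theorems of John, Dvoretzky and Kadec--Snobar, the identity of an $n$-dimensional space factors through any infinite-dimensional Banach space with constant at most $2n$. The pair above shows that this order is optimal. Suppose that $vu$ is the identity of $X_n^*$, with $u:X_n^*\to P$, and write $v=\beta\alpha$ as in \eqref{eq:v}. Let $\iota:H\to X_n^*$ be the adjoint of the identity $X_n\to H$. Then \eqref{eq:invariant} and \eqref{eq:kashin} give $\pi_2(u\iota)\lesssim\sqrt n\norm{u}$, so $\alpha u\iota$ has trace norm $\lesssim\sqrt n\norm{u}\norm{v}$. By \eqref{eq:HS}, we have $\norm{\iota^{-1}\beta}_{\HS}\lesssim1$. The product of these two operators is $I_H$, whose Schatten $2/3$-quasinorm is $n^{3/2}$. H\"older's inequality gives $\norm{u}\norm{v}\gtrsim n$.
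\end{remark}

\section{The matching lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:formula}]
Let $Y$ be infinite-dimensional and $\delta>0$. Dvoretzky's theorem in $Y^*$ gives a contraction $Q:Y\to\ell_2^n$ under which each unit vector has a preimage of norm at most $1+\delta$. Take a contraction $A:X\to\ell_2^n$ and vectors with $\max_\pm\norm{\sum_j\pm x_j}\le1$. Choose $y_j$ with $\norm{y_j}\le1+\delta$ and $\ip{Ax_j}{Qy_j}=\abs{Ax_j}$. The tensor $z=\sum_jx_j\otimes y_j$ satisfies $\norm{z}_\vee\le1+\delta$. Testing against the form $\ip{Ax}{Qy}$ gives $\norm{z}_\wedge\ge\sum_j\abs{Ax_j}$. Thus $\rho(X,Y)\ge G(X)$, and \eqref{eq:dual} gives $\rho(X,Y)\ge G(X^*)$.
\end{proof}

It remains to bound Grothendieck constants from below. For independent copies $x_1,\dots,x_k$ of a bounded random vector $x$, symmetrization and the contraction principle \cite[Chapters 4 and 6]{LT} give
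\begin{equation}
 \E\max_\pm\Norm{\sum_j\pm x_j}
 =\E\sup_{\norm{f}\le1}\sum_j\abs{f(x_j)}
 \le k\sup_{\norm{f}\le1}\E\abs{f(x)}+2\,\E\Norm{\sum_j\eps_jx_j}.
 \label{eq:symm}
\end{equation}
We apply this to John contact points, weighted by an extremal choice of Lozanovskii type.

\begin{lemma}\label{lem:system}
Let $\dim X=n$, $k=\lfloor\sqrt n\rfloor$ and $K=K_{\sqrt n}$. There are $x_1,\dots,x_k\in X$ and $f_1,\dots,f_k\in X^*$ such that
\[
 f_j(x_j)=1,\qquad \max_\pm\Norm{\sum_j\pm x_j}\le24,\qquad
 \Norm{\sum_j\eps_jf_j}_{L_2(X^*)}\le2Kk.
\]
\end{lemma}

\begin{proof}
John's theorem gives a finite probability space $\Omega$, with no null points, and norm-one vectors $y_\omega\in X$ such that $\E f(y_\omega)^2\le\norm{f}^2/n$ for all $f\in X^*$. For independent $\omega_1,\dots,\omega_k$, define a norm on $\R^\Omega$ by
\[
 \phi(\theta)=\E\Norm{\sum_j\eps_j\theta(\omega_j)y_{\omega_j}}.
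\]
Note that $\phi(\theta)\ge\E\max_j\abs{\theta(\omega_j)}$. Let $\theta>0$ maximize $\E\log\theta$ subject to $\phi(\theta)\le1$. For $\psi\in\R^\Omega$ and small $t>0$,
\[
 \E\log(\theta+t\psi)\le\E\log\theta+\log(1+t\phi(\psi)).
\]
It follows that $\E(\psi/\theta)\le\phi(\psi)$. By Hahn--Banach, there is a function $h$ on $(\Omega\times\{-1,1\})^k$, with values in the unit ball of $X^*$, such that
\[
 \E(\psi/\theta)=\E\Bigl\langle h,\sum_j\eps_j\psi(\omega_j)y_{\omega_j}\Bigr\rangle
 \qquad(\psi\in\R^\Omega).
\]
After averaging, we may assume that $h$ is invariant under permutations of the $k$ coordinates. Put
\[
 x_\omega=\theta(\omega)y_\omega,\qquad
 f_\omega=k\,\E[\eps_1h\mid\omega_1=\omega].
\]
The identity for $\E(\psi/\theta)$ says that $f_\omega(x_\omega)=1$ for every $\omega$. The part of $Rh$ that is odd under $\eps\mapsto-\eps$ equals $k^{-1}\sum_j\eps_jf_{\omega_j}$. Lemma~\ref{lem:lift}(a) therefore gives
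\[
 \E\Norm{\sum_j\eps_jf_{\omega_j}}^2\le K^2k^2.
\]
Let $\bar\theta=\min(\theta,4)$. By contraction, $\phi(\bar\theta)\le1$, so \eqref{eq:symm} yields
\[
 \E\max_\pm\Norm{\sum_j\pm\bar\theta(\omega_j)y_{\omega_j}}
 \le\frac{4k}{\sqrt n}+2\le6.
\]
Also $\E\max_j\theta(\omega_j)\le1$. By Markov's inequality, there is a sample $(\omega_j)$ for which all three bounds hold with an additional factor $4$. On this sample $\bar\theta(\omega_j)=\theta(\omega_j)$. Take $x_j=x_{\omega_j}$ and $f_j=f_{\omega_j}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:converse}]
By the lower bound in \eqref{eq:formula}, it suffices to prove
\begin{equation}
 G(X)\gtrsim\frac{n^{1/4}}{L^5C_2(X^*)}
 \label{eq:Glower}
\end{equation}
and to apply this to both $X$ and $X^*$. Take the vectors of Lemma~\ref{lem:system}, and define $w:\ell_2^k\to X^*$ by $we_j=f_j$. The vectors $r_j=w^*x_j$ satisfy $\ip{r_j}{e_j}=1$. By Khintchine's inequality,
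\begin{equation}
 \sum_j\abs{r_j}\le\sqrt2\,\E\sum_j\abs{\ip{w\eps}{x_j}}
 \le24\sqrt2\,\E\norm{w\eps}\lesssim Kk.
 \label{eq:rows}
\end{equation}

Choose an orthonormal basis $\xi_1,\dots,\xi_k$ of $\ell_2^k$ greedily, maximizing $\norm{w\xi_i}$ at each step. Cotype $2$, rotation invariance and the comparison of Gaussian and Rademacher sums give
\[
 \Bigl(\sum_i\norm{w\xi_i}^2\Bigr)^{1/2}
 \lesssim C_2(X^*)\norm{wg}_{L_2(X^*)}\lesssim C_2(X^*)\sqrt L\,Kk.
\]
Let $m=\lfloor ck/K^2\rfloor$, where $0<c<1$ is a small universal constant. Let $\Pi$ be the orthogonal projection onto the span of $\xi_1,\dots,\xi_m$, and put $A=(I-\Pi)w^*$. Then
\[
 \norm{A}=\norm{w\xi_{m+1}}
 \lesssim\frac{C_2(X^*)\sqrt L\,Kk}{\sqrt{m+1}}
 \lesssim C_2(X^*)L^5\sqrt k.
\]
By \eqref{eq:rows}, at least $3k/4$ indices satisfy $\abs{r_j}\lesssim K$. At least $3k/4$ indices satisfy $\abs{\Pi e_j}^2\le4m/k$. If $c$ is small enough, every index with both properties has
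\[
 \abs{Ax_j}\ge\ip{(I-\Pi)r_j}{e_j}\ge1-\abs{r_j}\abs{\Pi e_j}\ge\tfrac12.
\]
Hence \eqref{eq:G} gives $k/4\le24\,G(X)\norm{A}$. This proves \eqref{eq:Glower} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Arbitrary finite-dimensional spaces}

The space of \cite{P83} and its dual both satisfy Grothendieck's theorem. The next result measures how far every $n$-dimensional space is from having this property.

\begin{theorem}\label{thm:general}
For every $n\ge1$,
\begin{equation}
 \boxed{\quad
 \frac{n^{1/4}}{L^{3/2}}\lesssim\inf_{\dim X=n}G(X)G(X^*)\lesssim n^{1/4}.
 \quad}
 \label{eq:product}
\end{equation}
Moreover, every $n$-dimensional space $X$ satisfies $\rho_\infty(X)\gtrsim n^{1/6}/L$.
\end{theorem}

By the theorems of Lewis, Figiel--Tomczak-Jaegermann and Pisier (see \cite[Chapter 3]{P89}), we may identify $X$ and $X^*$ with $\R^n$, under the standard pairing, so that
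\begin{equation}
 \E\norm{g}_X\lesssim\sqrt{nL},\qquad \E\norm{g}_{X^*}\lesssim\sqrt{nL}.
 \label{eq:ell}
\end{equation}
The division into cases below is modelled on \cite{STJ,ALPSW}. The gain comes from using \eqref{eq:symm} on $n/a$ contact points, which can be many more than $\sqrt n$. Write $\Pi_V$ for the orthogonal projection onto $V$.

\begin{lemma}\label{lem:alternative}
Let $E$ be $X$ or $X^*$, and let $1\le a\le\sqrt n$. Either $G(E^*)\gtrsim\sqrt a/L$, or there is a subspace $V\subset\R^n$ with $\dim V\ge3n/4$ and $\abs{\Pi_Vx}\le a\norm{x}_E$ for all $x$.
\end{lemma}

\begin{proof}
Let $\{x:\abs{Ux}\le1\}$, with $U$ positive definite, be the ellipsoid of least volume containing $\conv(a^{-1}B_E\cup B_2^n)$. Then $U\le I$. For $V=\ker(I-U)$ we have
\[
 \abs{\Pi_Vx}\le\abs{Ux}\le a\norm{x}_E.
\]
We may therefore assume that $\dim V<3n/4$.

John's theorem gives $I=\sum_ic_iv_iv_i^T$, where $c_i>0$ and the $v_i$ are unit vectors in the image of the convex hull under $U$. They are extreme points of that image, so each lies in $a^{-1}UB_E$ or in $UB_2^n$. Those in $UB_2^n$ belong to $V$, and their total weight is at most $\dim V$. Normalizing the remaining weights gives a random $x\in B_E$ for which $v=a^{-1}Ux$ satisfies
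\[
 \abs{v}=1,\qquad \E vv^T\le\frac4nI.
\]

Take $k=\lfloor n/a\rfloor$ independent copies $(x_j,v_j)$, and put $f_j=a^{-1}Uv_j\in E^*$. Then $f_j(x_j)=1$, and $\E\abs{f_j(y)}\le2/\sqrt n$ for every $y\in B_E$. The matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp} gives
\[
 \E\Norm{\sum_jv_jv_j^T}_{\op}\lesssim k\norm{\E vv^T}_{\op}+L\lesssim L.
\]
Conditionally on the sample, the covariance of $\sum_jg_jf_j$ is at most $a^{-2}\norm{\sum_jv_jv_j^T}_{\op}I$. By \eqref{eq:ell},
\[
 \E\Norm{\sum_j\eps_jf_j}\lesssim\E\Norm{\sum_jg_jf_j}\lesssim\frac{L\sqrt n}{a}.
\]
By \eqref{eq:symm}, some sample satisfies $\max_\pm\norm{\sum_j\pm f_j}\lesssim L\sqrt n/a$. The operator $A:E^*\to\ell_2^k$ given by $Af=(f(x_j))_j$ has $\norm{A}\le\sqrt k$ and $\abs{Af_j}\ge1$. Consequently,
\[
 G(E^*)\gtrsim\frac{a\sqrt k}{L\sqrt n}\gtrsim\frac{\sqrt a}{L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
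Let $G_-$ and $G_+$ be the smaller and the larger of $G(X)$ and $G(X^*)$. We first prove that
\begin{equation}
 G_-G_+^2\gtrsim\sqrt n/L^3.
 \label{eq:tradeoff}
\end{equation}
Put $a=C_0L^2G_+^2$ with a large universal $C_0$. If $a>\sqrt n$, then \eqref{eq:tradeoff} follows from $G_-\ge1$. Otherwise the second alternative of Lemma~\ref{lem:alternative} holds for both $X$ and $X^*$. The intersection $V$ of the two subspaces has dimension at least $n/2$, and
\[
 \abs{\Pi_Vx}\le a\min\{\norm{x}_X,\norm{x}_{X^*}\}.
\]

Let $k=\lfloor n/a^2\rfloor$, and let $\Gamma$ be a $k\times n$ matrix whose rows are independent standard Gaussian vectors in $V$. For $E=X$ and for $E=X^*$, Chevet's inequality gives
\[
 \E\norm{\Gamma:E\to\ell_2^k}\lesssim\E\norm{g}_{E^*}+a\sqrt k\lesssim\sqrt{nL}.
\]
The variable $\tr\Gamma\Gamma^T$ is chi-squared with at least $kn/2$ degrees of freedom. We can therefore fix $\Gamma$ so that both operator norms are $\lesssim\sqrt{nL}$ and $\tr\Gamma\Gamma^T\gtrsim kn$. Since $\pi_2\le\pi_1$, for either choice of $E$ we get
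\[
 n\sqrt k\lesssim\norm{\Gamma\Gamma^T}_{\HS}
 \le\pi_2(\Gamma:E\to\ell_2^k)\,\norm{\Gamma^T:\ell_2^k\to E}
 \lesssim G(E)\,nL.
\]
Thus $G_-\gtrsim\sqrt n/(aL)$, which is \eqref{eq:tradeoff}.

Both $(G_-G_+)^2$ and $G_+^3$ are at least $G_-G_+^2$. The first comparison proves the lower bound in \eqref{eq:product}. The second, together with \eqref{eq:formula}, proves the bound on $\rho_\infty(X)$. Finally, $G(X_n)\le\rho(X_n,P)\lesssim n^{1/4}$, and $G(X_n^*)\lesssim1$ by Lemma~\ref{lem:kashin}. This gives the upper bound in \eqref{eq:product}.
\end{proof}

\appendix
\section{Uniform constants for the Kashin spaces}\label{app}

We prove Lemma~\ref{lem:kashin} by the extrapolation method of Kislyakov and Pisier. Lemma~\ref{lem:lift}(b) lifts Rademacher sums from $X_n^*=\ell_1^{2n}/S_n^\perp$ to $\ell_1^{2n}$ with a universal loss. Since $\ell_1$ has cotype $2$, it follows that $C_2(X_n^*)\lesssim1$.

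By duality, \eqref{eq:kashin} for $S_n^\perp$ gives
\begin{equation}
 \min_{s\in S_n}\norm{y-s}_\infty\le\kappa n^{-1/2}\abs{y}
 \qquad(y\in\R^{2n}).
 \label{eq:correction}
\end{equation}
Let $A:X_n\to\ell_2$ be a contraction, and put $\sigma=\pi_2(A)<\infty$. Average a Pietsch measure on the $2n$ coordinates with the uniform measure. The resulting probability $\mu$ satisfies
\[
 \abs{Ax}\le\sqrt2\,\sigma\norm{x}_{L_2(\mu)}\quad(x\in S_n),
 \qquad
 \abs{y}\le2\sqrt n\,\norm{y}_{L_2(\mu)}\quad(y\in\R^{2n}).
\]
Let $x\in S_n$ with $\norm{x}_{L_4(\mu)}\le1$, and let $t>0$. Let $y$ agree with $x$ on the coordinates of modulus greater than $t$ and vanish elsewhere. Then $\norm{y}_{L_2(\mu)}\le1/t$. By \eqref{eq:correction}, some $s\in S_n$ has $\norm{y-s}_\infty\le2\kappa/t$. Therefore
\[
 \abs{Ax}\le\norm{x-s}_\infty+\sqrt2\,\sigma\norm{s}_{L_2(\mu)}
 \lesssim t+\frac{1+\sigma}{t}.
\]
Taking $t=\sqrt{1+\sigma}$ shows that $\abs{Ax}\lesssim\sqrt{1+\sigma}\,\norm{x}_{L_4(\mu)}$ on $S_n$. For $x_j\in S_n$, Khintchine's inequality now gives
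\[
 \Bigl(\sum_j\abs{Ax_j}^2\Bigr)^{1/2}
 \le\Bigl(\E\Bigl|A\sum_j\eps_jx_j\Bigr|^4\Bigr)^{1/4}
 \lesssim\sqrt{1+\sigma}\,\max_i\Bigl(\sum_jx_j(i)^2\Bigr)^{1/2}.
\]
Thus $\sigma\lesssim\sqrt{1+\sigma}$, and so $\sigma\lesssim1$.

Finally, for contractions $\alpha:X_n^*\to\ell_2$ and $w:\ell_2\to X_n^*$,
\[
 \norm{\alpha w}_{\HS}=\norm{w^*\alpha^*}_{\HS}\le\pi_2(w^*)\lesssim1.
\]
Hence $\pi_2(\alpha)\lesssim1$. By a theorem of Maurey (see \cite[Chapter 5]{P86}), operators defined on a space of cotype $2$ satisfy $\pi_1\le c\,\pi_2$, where $c$ depends only on an upper bound for the cotype $2$ constant. It follows that $G(X_n^*)\lesssim1$.

\end{document}
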